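\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Non-autonomous Hamiltonian equations of Painlev\'e-type from spectral curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\l aszak, Doma\'nski and Marciniak deformed St\"ackel systems on hyperelliptic curves into Frobenius integrable systems with $2\times2$ isomonodromic Lax representations. We extend this to spectral curves of any degree $N$ in the momentum. There may be any number of poles, of any order, ramified or not, provided that the local exponents are non-resonant. The deformed separation relations arise by evaluating the equation of the curve on a pair of Calogero--Moser matrices. We give a residue formula for the Hamiltonians in canonical coordinates, prove the Frobenius condition, and construct an $N\times N$ isomonodromic Lax representation for every flow. We also prove that the family has no other isomonodromic flows. As an application we write down the hierarchies attached to the curves $y^N=x^M+\dotsb$.
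\end{abstract}

\section{Introduction}

A St\"ackel system arises when a plane curve, linear in $n$ unknown coefficients, is required to pass through $n$ points $(\lambda_k,\mu_k)$. In \cite{I,II} such systems were deformed, for hyperelliptic curves, into non-autonomous Frobenius integrable ones. The main theorem of \cite{II} gives each deformed flow a $2\times2$ isomonodromic Lax representation with poles at $0$ and $\infty$, and leads to hierarchies of $P_I$--$P_{IV}$.

For $2\times2$ systems with other poles, Hamiltonians in canonical coordinates are now known from the work of Komyo \cite{Kom}, Marchal, Orantin and Alameddine \cite{MOA,MA}, and most recently Alameddine \cite{Al}. In higher rank the isomonodromy equations \cite{JMU} are known to be Hamiltonian on moduli spaces of connections or on coadjoint orbits \cite{Bo,Kr,Ya,In,BHH}. Much less is known about Hamiltonians in coordinates of the type $(\lambda,\mu)$; see the discussion in \cite[Section 6]{Ha}. Dubrovin and Mazzocco \cite{DM}, following Kimura and Okamoto \cite{KO}, found them in any rank when all singular points are regular. With an irregular point, Alameddine and Marchal \cite{AM} treated a rank three system with one degree of freedom, and left higher ranks and other poles for future work. Hayford \cite{Hay} found Darboux coordinates for another rank three system, the $(3,4)$ string equation.

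In this article we treat arbitrary rank together with irregular poles of arbitrary order and ramification. Several different slopes may occur at the same pole. To our knowledge, both this result and the Calogero--Moser form of the separation relations are new.

The tools are classical. We use Adler's map \cite{Ad} and its behaviour under factorization, due to Kupershmidt and Wilson \cite{KW}. We describe isomonodromic flows as the kernel of a closed two-form, as in \cite{Iw,Kr,Kom}. Our separation relations were suggested by the correspondence between Calogero--Moser matrices and ideals of differential operators \cite{CH,Wi,BW}.

The article is organized as follows. Section \ref{S2} introduces the separation relations and the scalar Lax operator. Section \ref{S3} specifies the time-dependent spectral curves and their Hamiltonians. Section \ref{S4} states the main theorem. In Section \ref{S5} we recover the systems of \cite{II} and \cite{DM} and present non-hyperelliptic hierarchies. The longer proofs are given in the Appendix.

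\section{Separation relations and scalar Lax operators}\label{S2}

Fix $N\ge2$, a constant $\hbar\in\C\setminus\{0\}$ and a finite set $S\subset\mathbb{P}^1$ containing $\infty$. Let $R$ be the ring of rational functions of $x$ with poles only in $S$. We read an expression $F=\sum_jF_j(x)y^j\in R[y]$ both as a function on the $(x,y)$-plane and as a differential operator, with $y=\hbar\partial_x$.

Let $(\lambda_k,\mu_k)$, $k=1,\dots,n$, be canonical coordinates with $\{\lambda_k,\mu_l\}=\delta_{kl}$. The $\lambda_k$ are assumed distinct and outside $S$, and we put $\Sigma=S\cup\{\lambda_1,\dots,\lambda_n\}$. Consider the Calogero--Moser matrices
\[
X=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad Y_{kk}=\mu_k,\qquad Y_{kl}=\frac{\hbar}{\lambda_l-\lambda_k}\quad(k\ne l),
\]
and the vector $\one=(1,\dots,1)^T$. Our \emph{separation relations} are the $n$ equations
\begin{equation}
F[X,Y]:=\sum_jY^jF_j(X)\one=0. \label{sep}
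\end{equation}
They are linear in $F$. At $\hbar=0$ they reduce to the St\"ackel relations $F(\lambda_k,\mu_k)=0$. With any $F\in R[y]$ we associate
\begin{equation}
G(y)=\sum_{0\le i<j}y^i\,Y^{j-1-i}F_j(X)\one,\qquad
\cL_F=F-\hbar\sum_{k=1}^n\frac{1}{x-\lambda_k}\,G_k(y). \label{LF}
\end{equation}

To interpret (\ref{sep}), fix $k$, put $z=x-\lambda_k$ and $\cO=\C[[z]]$, and define
\[
\cJ_k=\Bigl(y-\mu_k-\frac{\hbar}{z}\Bigr)\cO[y]+z\cO[y].
\]
Since $(y-\mu_k-\hbar/z)z=z(y-\mu_k)$, the elements of $\cJ_k$ are exactly the operators
\begin{equation}
-\frac{\hbar}{z}\,g(y)+(y-\mu_k)g(y)+zQ,\qquad g\in\C[y],\quad Q\in\cO[y]. \label{J}
\end{equation}
If such an operator is monic of order $N$, then $g$ is monic of degree $N-1$. Throughout, a formal series is called holomorphic in some parameters if all its coefficients are.

\begin{lemma}\label{app}
A monic operator $\cL$ of order $N$ over $\C((z))$ lies in $\cJ_k$ if and only if
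\begin{equation}
\cL=(y-\eta_N)\cdots(y-\eta_1),\qquad \eta_1,\dots,\eta_{N-1}\in\cO,\quad \eta_N\in\frac{\hbar}{z}+\mu_k+z\cO. \label{facapp}
\end{equation}
If $\cL$ is holomorphic in parameters, the $\eta_\alpha$ can be chosen holomorphic as well.
\end{lemma}

\begin{proof}
A product (\ref{facapp}) clearly lies in $\cJ_k$. For the converse, let operators act on series from the right, by $\phi\cdot a=a\phi$ and $\phi\cdot y=-\hbar\phi'$. For $\phi_0=1/z-\mu_k/\hbar$ we have $\phi_0\cdot(y-\mu_k-\hbar/z)=\mu_k^2/\hbar$. It follows that every element of $\cJ_k$ maps $\C\phi_0+z\cO$ into $\cO$. By (\ref{J}), for $l\ge N$,
\[
z^l\cdot\cL=(-\hbar)^N(l+1)(l-1)(l-2)\cdots(l-N+1)\,z^{l-N}+\dotsb,
\]
so $\cL$ maps $z^N\cO$ bijectively onto $\cO$. Hence there is a unique $\phi\in\phi_0+z^N\cO$ with $\phi\cdot\cL=0$.

The series $\eta_N=-\hbar\phi'/\phi$ has the required form, and $\phi\cdot(y-\eta_N)=0$. Division therefore gives $\cL=(y-\eta_N)\cL_1$ without remainder. Since $z\cO\cdot(y-\eta_N)=\cO$, we get $\cO\cdot\cL_1\subset\cO$, that is, $\cL_1\in\cO[y]$. A monic operator of order $l$ in $\cO[y]$ has a unique solution $\psi\in1+z^l\cO$, and thus the regular right factor $y-\hbar\psi'/\psi$. Repeating this step factorizes $\cL_1$. Every step preserves holomorphy in parameters.
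\end{proof}

By (\ref{facapp}), the equation $\cL\psi=0$ has $N$ independent solutions in $\cO$, and their Wronskian has a simple zero. Thus $\lambda_k$ is an apparent singularity.

\begin{theorem}\label{T1}
Let $\cL$ be a monic operator of order $N$ with rational coefficients and poles in $\Sigma$. Then $\cL\in\cJ_k$ for all $k$ if and only if $\cL=\cL_F$ for a monic $F\in R[y]$ of order $N$ satisfying (\ref{sep}).
\end{theorem}

\begin{proof}
In both cases the poles at the $\lambda_k$ are simple. So $\cL=F-\hbar\sum_k(x-\lambda_k)^{-1}g_k(y)$ with unique $F\in R[y]$ and $g\in\C^n[y]$. By (\ref{J}), $\cL\in\cJ_k$ means
\[
F(\lambda_k,y)-\hbar\sum_{l\ne k}\frac{g_l(y)}{\lambda_k-\lambda_l}=(y-\mu_k)g_k(y).
\]
Together these equations read $\sum_jy^jF_j(X)\one=(y-Y)g(y)$. The left side equals $(y-Y)G(y)+F[X,Y]$. Division by $y-Y$ with remainder is unique, so the equations hold if and only if $g=G$ and $F[X,Y]=0$.
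\end{proof}

\section{Time-dependent spectral curves and their Hamiltonians}\label{S3}

We now prescribe the $N$ branches of the curve near each $s\in S$. The index $s$ is omitted when no confusion can arise. Put
\[
(\xi,z,\nu)=(x-s,\,x-s,\,1)\ \text{ if }s\neq\infty,\qquad (\xi,z,\nu)=(x,\,1/x,\,-1)\ \text{ if }s=\infty.
\]
Choose an integer $e=e_s\ge1$ and let $K_s=\C((z))$, $\tilde K_s=\C((z^{1/e}))$, with valuation $\val z=1$. Let $\fm\subset\tilde K_s$ consist of the series of positive valuation, and let $\fn=\xi^{-1}\fm$. We write $\res_sa$ for $\nu$ times the coefficient of $\xi^{-1}$ in $a$. For $a\in K_s$ this is the residue of $a\,dx$.

The prescribed branches are
\[
\chi_\alpha=q_\alpha'+\frac{\theta_\alpha}{\xi},\qquad q_\alpha\in z^{-1/e}\C[z^{-1/e}],\quad\theta_\alpha\in\C,\quad\alpha=1,\dots,N,
\]
where the prime is $\partial_x$. Let $\epsilon_{\alpha\beta}$ be the pole order of $q_\alpha-q_\beta$ in $z$, with $\epsilon_{\alpha\beta}=0$ if $q_\alpha=q_\beta$, and let $w_{\alpha\beta}=-\epsilon_{\alpha\beta}-\nu$. Choosing the branches one after another, we number them so that
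\begin{equation}
\kappa_\alpha:=\sum_{\beta\ge\alpha}\epsilon_{\alpha\beta}\le\sum_{\beta\ge\alpha}\epsilon_{\gamma\beta}\qquad\text{for all }\gamma\ge\alpha. \label{ord}
\end{equation}
For $j=0,\dots,N-1$ define the integers
\begin{equation}
\begin{aligned}
m_{s,j}&=1-\lceil\kappa_{s,j+1}\rceil-(N-j)\nu_s,\\
g_j&=1-\sum_{s\in S}m_{s,j}=(N-1-j)(|S|-2)-1+\sum_{s\in S}\lceil\kappa_{s,j+1}\rceil.
\end{aligned}\label{gj}
\end{equation}
The times $t=(t_a)$ range over a domain $T$ of any dimension. We assume:
\begin{itemize}
\item[(A1)] At each $s$ the set $\{\chi_\alpha\}$ is invariant under $z^{1/e}\mapsto\exp(2\pi i/e)z^{1/e}$.
\item[(A2)] If $\alpha\ne\beta$ and $q_\alpha=q_\beta$, then $\theta_\alpha-\theta_\beta\notin(\hbar/e)\mathbb{Z}$.
\item[(A3)] The finite points of $S$ and the coefficients of the $q_\alpha$ are holomorphic in $t$. The points stay distinct, and all $\theta_\alpha$ and $\epsilon_{\alpha\beta}$ are constant.
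\item[(A4)] The numbers $g_0,\dots,g_{N-2}$ are non-negative, $n=g_0+\dots+g_{N-2}\ge1$, and the Fuchs relation holds:
\begin{equation}
\sum_{s\in S}\Bigl(\nu\sum_\alpha\theta_\alpha+\hbar\sum_{\beta<\alpha}w_{\alpha\beta}\Bigr)+n\hbar=0. \label{Fuchs}
\end{equation}
\end{itemize}
By (\ref{gj}), the inequalities $g_j\ge0$ are automatic if $|S|\ge3$. They also hold if $|S|=2$ and the $q_\alpha$ are distinct at one of the points, or if $|S|=1$ and $\epsilon_{\alpha\beta}>1$ for $\alpha\ne\beta$.

Put $E_\alpha=\xi^{\theta_\alpha/\hbar}\exp(q_\alpha/\hbar)$. Let $\cA_s$ be the set of monic operators of order $N$ over $K_s$ that have formal solutions $\psi_\alpha\in(1+\fm)E_\alpha$, $\alpha=1,\dots,N$. The next lemma is proved in the Appendix.

\begin{lemma}\label{loc}
(a) For $\cL\in\cA_s$ the $\psi_\alpha$ are unique, and $\cL=\ell_N\cdots\ell_1$, where
\begin{equation}
\ell_\alpha=y-\eta_\alpha,\qquad
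\eta_\alpha=\hbar\,\partial_x\log(\ell_{\alpha-1}\cdots\ell_1\psi_\alpha)\in\chi_\alpha+\frac{\hbar\nu}{\xi}\sum_{\beta<\alpha}w_{\alpha\beta}+\fn. \label{eta}
\end{equation}
Each coefficient of $\eta_\alpha$ is polynomial in the Laurent coefficients of $\cL$ and holomorphic in $t$.

(b) There are monic operators $\cL^0_s$ and $P_{s,j}$ over $K_s$, of orders $N$ and $j$ and holomorphic in $t$, such that
\[
\cA_s=\cL_s^0+\Lambda_s,\qquad\Lambda_s=\bigoplus_{j=0}^{N-1}z^{m_{s,j}}\,\C[[z]]\,P_{s,j}.
\]
\end{lemma}

We can now construct the spectral curve.

\begin{theorem}\label{T2}
The monic $F\in R[y]$ of order $N$ with $\cL_F\in\cA_s$ for all $s\in S$ form an $n$-dimensional affine space
\begin{equation}
F=F^0+\sum_{i=1}^nh_i\phi_i, \label{curve}
\end{equation}
with $F^0$ and $\phi_i$ rational in $\lambda$, polynomial in $\mu$ and holomorphic in $t$. For every $t$, the determinant of the separation relations
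\begin{equation}
\sum_{i=1}^nh_i\,\phi_i[X,Y]=-F^0[X,Y] \label{lin}
\end{equation}
is a non-zero function of $(\lambda,\mu)$.
\end{theorem}

\begin{proof}
The coefficient of $y^j$ in $\cL_F$ is $F_j$ plus a term that involves only $F_{j+1},\dots,F_N$. Once these are chosen, Lemma \ref{loc}(b) prescribes $F_j$ modulo $z^{m_{s,j}}\C[[z]]$ at each $s$. We solve these conditions for $j=N-1,\dots,0$ in turn.

For $j=N-1$ they prescribe the polar parts on $S$ of the form $(F_{N-1}-\hbar\sum_k(x-\lambda_k)^{-1})dx$, namely those of $-\sum_\alpha\eta_\alpha dx$. By (\ref{eta}) and (\ref{Fuchs}) the residues add up to zero, so there is exactly one solution. For $j\le N-2$ we have a Mittag-Leffler problem for a line bundle of degree $g_j-1\ge-1$ on $\mathbb{P}^1$. It is always solvable, by Hermite interpolation, and the solution is unique up to the span of
\[
x^l\prod_{s\ne\infty}(x-s)^{m_{s,j}},\qquad0\le l<g_j.
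\]
This gives (\ref{curve}). Each $\phi_i$ has a leading term $\varphi_i(x)y^{j_i}$, with $\varphi_i$ one of the functions just listed.

The interpolation rules do not involve $\mu$, and $Y$ has degree one in $\mu$. Descending induction in (\ref{LF}) then shows that, for $j<j_i$, the coefficients of $y^j$ in $\phi_i$ and in $\cL_{\phi_i}$ have degree at most $j_i-j-1$ in $\mu$. Hence the $k$th entry of $\phi_i[X,Y]$ is $\varphi_i(\lambda_k)\mu_k^{j_i}$ plus terms of lower degree. The part of top degree in the determinant is thus $\det(\varphi_i(\lambda_k)\mu_k^{j_i})$. It is non-zero because the functions $\varphi_i(x)y^{j_i}$ are linearly independent.
\end{proof}

Let $\cM$ be the set of points $(\lambda,\mu,t)$ at which this determinant does not vanish. From now on $F$ is the solution of (\ref{curve})--(\ref{lin}), and $\cL=\cL_F$ is the \emph{scalar Lax operator}. With the $\eta_\alpha$ of (\ref{eta}), we define the Hamiltonians
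\begin{equation}
H_a=\frac1\hbar\sum_{s\in S}\sum_{\alpha=1}^N\res_s\Bigl(\eta_\alpha\frac{\partial q_\alpha}{\partial t_a}-\frac12\eta_\alpha^2\frac{\partial s}{\partial t_a}\Bigr). \label{H}
\end{equation}
Here $q_\alpha$ is differentiated at fixed $z$, and the second term is absent for $s=\infty$. The $H_a$ are holomorphic on $\cM$ and rational in $(\lambda,\mu)$.

\section{Frobenius integrability and isomonodromic Lax representation}\label{S4}

We first define the Lax matrix. Let $u=\prod_k(x-\lambda_k)$. Let $\Pi=y^{N-1}+\sum_{j\le N-2}\Pi_j(x)y^j$, where the $\Pi_j$ are the polynomials of degree less than $n$ for which $\Pi(\lambda_k,y)=G_k(y)$. The entries of
\[
\Gamma=(1,y,\dots,y^{N-2},u^{-1}\Pi)^T
\]
form a basis over $\C(x)$ of the operators modulo the left ideal $\C(x)[y]\,\cL$. We define $L$ by $y\Gamma\equiv L\Gamma$. Its first $N-2$ rows have the single non-zero entry $L_{i,i+1}=1$. The next row is $(-\Pi_0,\dots,-\Pi_{N-2},u)$, and the last row is the expansion of $yu^{-1}\Pi-u^{-1}\cL$ in this basis. For $N=2$ we have $L_{12}=u$, as in \cite{II}.

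\begin{theorem}\label{main}
Assume (A1)--(A4), and let $\frac{d}{dt_a}=\frac{\partial}{\partial t_a}+\{\cdot,H_a\}$ with $H_a$ given by (\ref{H}).
\begin{itemize}
\item[(i)] The Hamiltonians satisfy the Frobenius condition
\begin{equation}
\{H_a,H_b\}+\frac{\partial H_a}{\partial t_b}-\frac{\partial H_b}{\partial t_a}=0. \label{Frob}
\end{equation}
\item[(ii)] Near each point of $\cM$ there are operators $B_a$, $C_a$ of order less than $N$, rational in $x$ with poles in $\Sigma$ and holomorphic in $(\lambda,\mu,t)$, such that
\begin{equation}
\frac{d\cL}{dt_a}=C_a\cL-\cL B_a. \label{sLax}
\end{equation}
Define $U_a$ by $\frac{d\Gamma}{dt_a}+\Gamma B_a\equiv U_a\Gamma$. Then the $N\times N$ matrices $L$ and $U_a$ are rational in $x$ with poles only in $S$, and
\begin{equation}
\frac{dL}{dt_a}=[U_a,L]+\hbar\frac{\partial U_a}{\partial x}. \label{mLax}
\end{equation}
\item[(iii)] Conversely, let $V$ be a tangent vector to $\cM$ such that $V\cL=C\cL-\cL B$ for some differential operators $B$, $C$ with rational coefficients and poles in $\Sigma$. Then $V$ is a linear combination of the $d/dt_a$.
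\end{itemize}
\end{theorem}

All derivatives along $\cM$ in the theorem are taken at fixed $x$. The proof is in the Appendix, where $B_a$ and $C_a$ are obtained from a finite system of linear equations.

\section{Particular classes of Painlev\'e-type systems}\label{S5}

\subsection{Hyperelliptic curves}

For $N=2$ write $G_k=y-\pi_k$, so that $\pi=-(Y+F_1(X))\one$. Then (\ref{sep}) reads
\[
\pi_k^2+F_1(\lambda_k)\pi_k+F_0(\lambda_k)=\hbar\sum_{l\ne k}\frac{\pi_k-\pi_l}{\lambda_k-\lambda_l}.
\]
The right side is linear in the momenta, like the quasi-St\"ackel terms of \cite{I,II}.

Take the linear system of \cite{II} in its ordinary representation. In the notation of that paper, and with $\hbar=2$, the first component of a solution is annihilated by
\[
y^2-\hbar\Bigl(\frac{u'}{u}-\frac mx\Bigr)y-2x^{-m}\Bigl(\sum_{r=1}^nh_r'x^{n-r}+\sum_{i=-m}^{2n-m+2}c_i(t)x^i\Bigr)-\hbar x^{-m}u\Bigl(\frac vu\Bigr)'.
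\]
This operator has the form (\ref{J}) at $\lambda_k$. The $\pi_k$ are the momenta used there, and
\[
\mu_k=-\pi_k+\hbar\sum_{l\ne k}\frac{1}{\lambda_k-\lambda_l}-\frac{\hbar m}{\lambda_k}.
\]
For generic parameters $\epsilon_{12}=n-m+2$ at $\infty$. If $m\ge1$, the set $S$ also contains $0$, where $\epsilon_{12}=m-1$. In both cases (\ref{gj}) gives $g_0=n$. The branches $\chi_\alpha$ depend on $t$ only, and the Lax equation of \cite{II} keeps the $\theta_\alpha$ constant and implies (\ref{sLax}). By Theorem \ref{main}(iii), the flows of \cite{II} with generic parameters are therefore the case $N=2$, $S\subset\{0,\infty\}$ of our construction.

\subsection{Unramified poles}

Suppose that at each $s$ we have $e_s=1$ and $\epsilon_{\alpha\beta}=\epsilon_s$ for all $\alpha\ne\beta$. These are the local data of \cite{JMU}, and (\ref{gj}) gives
\[
n=\frac{N(N-1)}2\Bigl(\sum_{s\in S}(\epsilon_s+1)-2\Bigr)-(N-1).
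\]
The data studied in \cite{AM} are $N=3$, $S=\{\infty\}$, $\epsilon_\infty=2$, for which $n=1$.

Now let all $q_\alpha$ vanish, take $\hbar=1$, and write $\cL=y^N-\sum_jd_jy^j$. Up to a total derivative, $\frac12\sum_\alpha\eta_\alpha^2=d_{N-2}+\frac12d_{N-1}^2$. Hence
\[
\mu_k=\res_{\lambda_k}\bigl(d_{N-2}+\tfrac12d_{N-1}^2\bigr),\qquad H_s=-\res_s\bigl(d_{N-2}+\tfrac12d_{N-1}^2\bigr).
\]
These are the momenta and Hamiltonians found in \cite{DM}.

\subsection{Hierarchies on the curves $y^N=x^M+\dotsb$}

Let $M\ge2$ be coprime to $N$. Take $S=\{\infty\}$, $x=\zeta^N$, and
\[
q=\frac{N}{N+M}\zeta^{N+M}+\sum_{a=1}^{N+M-1}\frac Na\,t_a\zeta^a,\qquad q'=\zeta^M+\sum_at_a\zeta^{a-N}.
\]
The $q_\alpha$ are the $N$ conjugates of $q$. Here $\epsilon_{\alpha\beta}=1+M/N$ for $\alpha\neq\beta$ and $n=(N-1)(M-1)/2$. Relation (\ref{Fuchs}) gives $\theta_\alpha=-\hbar(N-1)/(2N)$.

Give $\zeta$, $x$, $y$ the weights $1$, $N$, $M$, and put $\delta=NM-N-M$. By Lemma \ref{loc}(b) and its proof, $\Lambda_\infty$ consists of the operators of order less than $N$ all of whose terms have weight less than $\delta$.

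Commutators lower the weight by $N+M$. So the part of weight greater than $\delta$ of any element of $\cA_\infty$ equals that of the commutative product $\prod_\alpha(y-q_\alpha')$. This part is a polynomial, which we call $F^0$. The only monomial of weight $\delta$ and order less than $N$ is $x^{-1}y^{N-1}$. Its coefficient is $-n\hbar$ both in $\cA_\infty$ and in $\cL_F-F$, and all other terms of $\cL_F-F$ have smaller weight. The curve and the separation relations are therefore
\begin{equation}
F=F^0+\sum_{Ni+Mj<\delta}h_{ij}x^iy^j,\qquad\sum_{Ni+Mj<\delta}h_{ij}Y^jX^i\one=-F^0[X,Y], \label{NM}
\end{equation}
with $i,j\ge0$ and $F^0$ independent of $(\lambda,\mu)$.

To evaluate (\ref{H}), put $\cL^0=F^0-n\hbar x^{-1}y^{N-1}\in\cA_\infty$ and $Q=\cL-\cL^0$. Comparing the factorizations of $\cL$ and $\cL^0$ gives
\[
Q=-\sum_\alpha(\eta_\alpha-\eta^0_\alpha)\prod_{\beta\ne\alpha}(y-q_\beta')
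\]
as commutative symbols, up to terms of weight less than $\delta-N-M$. Setting $y=q_\alpha'$ determines $\eta_\alpha-\eta_\alpha^0$ up to terms of weight less than $-2N-M$, and such terms do not contribute to (\ref{H}). Thus, up to a function of $t$ alone,
\begin{equation}
H_a=\frac{N^2}{a\hbar}\,[\zeta^{-N-a}]\ \frac{Q(x,q')}{\prod_{q_\beta\ne q}(q'-q_\beta')}, \label{HNM}
\end{equation}
where $[\zeta^l]$ extracts the coefficient of $\zeta^l$.

\begin{example}\normalfont
Take $(N,M)=(3,4)$ with the times $t_1,t_2,t_5$, and set the other times to zero. These are the singularity data of the string equation studied, in other coordinates, in \cite{Hay}. Here $n=3$ and
\[
F=y^3-3(t_5x^2+t_2x)y-x^4-(3t_1+t_5^3)x^2+h_1y+h_2x+h_3.
\]
The separation relations are
\[
(h_1Y+h_2X+h_3)\one=\bigl(-Y^3+3Y(t_5X^2+t_2X)+X^4+(3t_1+t_5^3)X^2\bigr)\one.
\]
The reciprocal of the denominator in (\ref{HNM}) is $\frac13\zeta^{-8}(1-t_5\zeta^{-2}+O(\zeta^{-5}))$, and
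\[
Q(x,q')=h_1(\zeta^4+t_5\zeta^2)+h_2\zeta^3+h_3-\hbar(\zeta^2+2t_5)\tr X-\hbar\zeta\tr Y+O(\zeta^{-1}).
\]
Up to functions of $t$ alone, this yields
\[
H_1=\frac3\hbar h_1,\qquad H_2=\frac{3}{2\hbar}h_2,\qquad H_5=\frac{3}{5\hbar}\bigl(h_3-t_5^2h_1-\hbar t_5\tr X\bigr).
\]

Since the first row of $U_a$ is polynomial, $\hbar B_a$ equals $\rho_a(x-X)^{-1}G(y)$ plus a polynomial operator, for some row vector $\rho_a$. By (\ref{sLax}), $\hbar B_a\psi_\alpha/\psi_\alpha=\partial q_\alpha/\partial t_a+O(1)$. Comparing positive powers of $\zeta$ gives, up to a constant,
\[
\hbar B_a=\rho_a(x-X)^{-1}G(y)-\tfrac65\delta_{a,5}\,t_5x.
\]
Here $(\rho_aY\one,\rho_aX\one,\rho_a\one)$ equals $(3,0,0)$, $(0,\frac32,0)$ and $\frac35(-t_5^2,0,1)$ for $a=1,2,5$ respectively.
\end{example}

\section{Conclusions}

We have shown that the passage from St\"ackel-type to Painlev\'e-type systems does not require a hyperelliptic curve. In every degree it consists of replacing the points $(\lambda_k,\mu_k)$ by Calogero--Moser matrices, and the Hamiltonians are then given by (\ref{H}).

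For $N\ge3$ the number of available times is usually smaller than $n$, so these hierarchies need not be complete in the sense of \cite{II}. By Theorem \ref{main}(iii), no further isomonodromic flows exist on $\cM$. Repeated or resonant local exponents are excluded by (A2), and would require an extension of Lemma \ref{loc}.

\appendix
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

For a factorization $\cL=\ell_N\cdots\ell_1$ with $\ell_\alpha=y-\eta_\alpha$, we write
\[
\cL_{<\alpha}=\ell_{\alpha-1}\cdots\ell_1,\qquad\cL_{>\alpha}=\ell_N\cdots\ell_{\alpha+1},\qquad D(a)=\sum_{\alpha=1}^N\cL_{>\alpha}\,a_\alpha\,\cL_{<\alpha}.
\]
At $s\in S$ we put $\val(bE_\gamma)=\val b$ and $w_\gamma=\sum_{\beta=1}^Nw_{\gamma\beta}$. Note that $w_{\gamma\beta}\le w_{\gamma\gamma}=-\nu$. Let $\tilde\Lambda_s$ be the space of operators over $\tilde K_s$ of order less than $N$ which, for every $\gamma$, raise all valuations in $\tilde K_sE_\gamma$ by more than $w_\gamma$.

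By (A1), $\tilde\Lambda_s$ is stable under the Galois group of $\tilde K_s/K_s$. It is therefore stable under \emph{averaging} over this group, which deletes the fractional powers of $z$. We define $\Lambda_s=\tilde\Lambda_s\cap K_s[y]$ and show that it has the form stated in Lemma \ref{loc}.

\medskip
\begin{proof}[Proof of Lemma \ref{loc}]
(a) Let $\eta\in\chi_\beta+\hbar\nu c/\xi+\fn$ with $c\in\frac1e\mathbb{Z}$. Then
\begin{equation}
(y-\eta)(z^lE_\gamma)\in\Bigl(\chi_\gamma-\chi_\beta+\frac{\hbar\nu(l-c)}{\xi}+\fn\Bigr)z^lE_\gamma. \label{shift}
\end{equation}
For $\gamma\ne\beta$, assumption (A2) shows that $y-\eta$ raises every valuation in $\tilde K_sE_\gamma$ by exactly $w_{\gamma\beta}$. It is then bijective on that space, as one sees by solving term by term. For $\gamma=\beta$ it raises a valuation $l$ by at least $w_{\gamma\gamma}$, and by exactly $w_{\gamma\gamma}$ if $l\ne c$.

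Take any $\psi_\alpha\in(1+\fm)E_\alpha$ and define $\ell_\alpha$ by the recursion in (\ref{eta}). By induction and (\ref{shift}),
\begin{equation}
\val(\cL_{<\alpha}\psi_\alpha)=\sum_{\beta<\alpha}w_{\alpha\beta},\qquad\cL_{<\alpha}\psi_\gamma=0\quad(\gamma<\alpha), \label{tri}
\end{equation}
and $\eta_\alpha$ has the stated form. The $\cL_{<\alpha}$ are a basis of the operators of order less than $N$. So (\ref{tri}) shows that $Q\mapsto(Q\psi_\gamma)_\gamma$ maps these operators bijectively onto $\bigoplus_\gamma\tilde K_sE_\gamma$. Hence $\ell_N\cdots\ell_1$ is the only monic operator of order $N$ that annihilates all the $\psi_\alpha$.

By (\ref{shift}), this operator raises all valuations in $\fm E_\gamma$ by exactly $w_\gamma$. Thus $\psi_\gamma$ is unique and can be found recursively. The recursions for $\psi_\gamma$ and $\eta_\alpha$ divide only by nowhere vanishing holomorphic functions of $t$. This proves (a).

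(b) Let $\cL_s^0$ be the operator obtained from $\psi_\alpha=E_\alpha$. It is Galois invariant by (A1) and uniqueness, so $\cL_s^0\in\cA_s$. For $\cL\in\cA_s$ we have
\[
\cL-\cL_s^0=-\sum_\alpha\cL_{>\alpha}(\eta_\alpha-\eta^0_\alpha)\cL^0_{<\alpha},\qquad\eta_\alpha-\eta_\alpha^0\in\fn.
\]
The $\alpha$th term raises valuations in $\tilde K_sE_\gamma$ by more than $w_\gamma-w_{\gamma\alpha}-\nu\ge w_\gamma$. So $\cL-\cL^0_s\in\Lambda_s$.

Conversely, let $Q\in\Lambda_s$. Then $\cL_s^0+Q$ still raises valuations in $\fm E_\gamma$ by exactly $w_\gamma$. Since $\val(QE_\gamma)>w_\gamma$, the equation $(\cL_s^0+Q)\phi=-QE_\gamma$ has a solution $\phi\in\fm E_\gamma$. Hence $\cL^0_s+Q\in\cA_s$.

It remains to find a basis. We claim that
\begin{equation}
\sum_\alpha b_\alpha\cL^0_{<\alpha}\in\tilde\Lambda_s\iff\val b_\alpha>-\kappa_\alpha-(N-\alpha+1)\nu\ \text{ for all }\alpha. \label{basis}
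\end{equation}
The inequality (\ref{ord}) also holds for $\gamma<\alpha$. Indeed, let $\gamma'\ge\alpha$ minimize $\epsilon_{\gamma\gamma'}$. Then $\epsilon_{\gamma'\beta}\le\max(\epsilon_{\gamma\gamma'},\epsilon_{\gamma\beta})=\epsilon_{\gamma\beta}$ for all $\beta\ge\alpha$, and (\ref{ord}) applies to $\gamma'$.

The operator $b_\alpha\cL^0_{<\alpha}$ raises valuations in $\tilde K_sE_\gamma$ by at least
\[
w_\gamma+\val b_\alpha+\sum_{\beta\ge\alpha}\epsilon_{\gamma\beta}+(N-\alpha+1)\nu,
\]
which proves ``$\Leftarrow$''. For ``$\Rightarrow$'' use induction on $\alpha$: subtract the terms already known to lie in $\tilde\Lambda_s$, apply the rest to $E_\alpha$, and use (\ref{tri}).

For $b_\alpha\in K_s$ and $\alpha=j+1$, the bound in (\ref{basis}) says $\val b_\alpha\ge m_{s,j}$. Taking for $P_{s,j}$ the average of $\cL^0_{<j+1}$ gives (b).
\end{proof}

For $p=\lambda_k$ we put $K_p=\C((z))$, and we let $\Lambda_p$ be the space of operators of order less than $N$ in $\cJ_k$. Theorems \ref{T1} and \ref{T2} imply the following at every point of $\cM$.
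\begin{itemize}
\item[(U)] If $Q$ has rational coefficients with poles in $\Sigma$, and $Q\in\Lambda_p$ for all $p\in\Sigma$, then $Q=0$.
\end{itemize}
Otherwise $\cL+Q$ would give a second solution of (\ref{lin}). Below, $D$ refers to the factorization (\ref{eta}) at $s\in S$ and to (\ref{facapp}) at $\lambda_k$.

\begin{lemma}\label{LD}
(a) At $s\in S$, the map $D$ is a $z$-adic homeomorphism from $\tilde K_s^N$ onto the operators of order less than $N$, and $D(\fn^N)=\tilde\Lambda_s$.

(b) At $\lambda_k$, put $I=\cO^{N-1}\oplus z\cO$. Then $D(I)\subset\Lambda_{\lambda_k}$ and $\ker D\subset I$.
\end{lemma}

\begin{proof}
(a) The $\alpha$th term of $D(a)$ raises valuations in $\tilde K_sE_\gamma$ by at least $\val a_\alpha+w_\gamma+\nu$. By (\ref{tri}),
\[
D(a)\psi_\gamma=\cL_{>\gamma}(a_\gamma\cL_{<\gamma}\psi_\gamma)+(\text{terms containing }a_1,\dots,a_{\gamma-1}).
\]
By (\ref{shift}), the first term is a bijective function of $a_\gamma$, with valuation exactly $\val a_\gamma+w_\gamma+\nu$. So $D$ is bijective and
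\[
\min_\alpha\val a_\alpha=\min_\gamma\bigl(\val(D(a)\psi_\gamma)-w_\gamma-\nu\bigr).
\]
Both assertions follow.

(b) For $a\in I$, each term of $D(a)$ lies in $\ell_N\cO[y]$ or in $z\cO[y]$, hence in $\cJ_k$.

Now let $D(a)=0$. Define $D_0=0$ and $D_\alpha=\ell_\alpha D_{\alpha-1}+a_\alpha\cL_{<\alpha}$. Then $D_N=0$ and $D_\alpha=(a_1+\dots+a_\alpha)y^{\alpha-1}+\dotsb$. For $\psi\in\ker\cL_{<\alpha}$ we have $\ell_\alpha(D_{\alpha-1}\psi)=D_\alpha\psi$, and the Wronskian matrix of a basis of such $\psi$ is invertible over $\cO$.

Since $\ker\ell_N\subset z\cO$, this gives $D_{N-1}\in z\cO[y]$. For $\alpha<N$, a Laurent series $f$ with $\ell_\alpha f\in\cO$ lies in $\cO$. Descending induction then gives $D_\alpha\in\cO[y]$ for all $\alpha$. The leading coefficients now show that $a\in I$.
\end{proof}

For a pseudo-differential operator, $(\cdot)_+$ denotes its differential part and $\Res$ the coefficient of $y^{-1}$. The $\Res$ of a commutator is an $x$-derivative \cite{Ad}. For $Z=\sum_{j=0}^{N-1}y^{-j-1}Z_j$ and $Q=\sum_{j=0}^{N-1}Q_jy^j$, put
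\[
A(Z)=(\cL Z)_+\cL-\cL(Z\cL)_+,\qquad\langle Z,Q\rangle_p=\res_p\Res(QZ)=\res_p\sum_jQ_jZ_j.
\]
The next lemma is the Kupershmidt--Wilson theorem \cite{KW} in the form we need.

\begin{lemma}\label{LKW}
Let $r_\alpha=r_\alpha(Z)=\Res(\cL_{<\alpha}Z\cL_{>\alpha})$. Then
\[
A(Z)=-\hbar D(r_1',\dots,r_N'),\qquad\langle Z,D(a)\rangle_p=\sum_\alpha\res_p(r_\alpha a_\alpha).
\]
\end{lemma}

\begin{proof}
Put $M_\alpha=\cL_{<\alpha}Z\cL_{>\alpha}$. We have $(\ell_\alpha M_\alpha)_+=\ell_\alpha(M_\alpha)_++r_\alpha$ and $(M_\alpha\ell_\alpha)_+=(M_\alpha)_+\ell_\alpha+r_\alpha$. Therefore
\[
(\ell_\alpha M_\alpha)_+\ell_\alpha-\ell_\alpha(M_\alpha\ell_\alpha)_+=-\hbar r_\alpha'.
\]
Multiply by $\cL_{>\alpha}$ on the left and by $\cL_{<\alpha}$ on the right, and sum over $\alpha$. Since $\ell_\alpha M_\alpha=M_{\alpha+1}\ell_{\alpha+1}$, the left side telescopes to $A(Z)$. The second formula holds because $\res_p\Res$ vanishes on commutators.
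\end{proof}

A tangent vector $W$ to $\cM$ acts on series at $p\in\Sigma$ as $W=W_0-(Wp)\partial_x$. Here $W_0$ differentiates at fixed $z$, and $Wp=0$ for $p=\infty$. The Leibniz rule gives
\begin{equation}
W\cL=-D(W\eta_1,\dots,W\eta_N). \label{WL}
\end{equation}
Consider on $\cM$ the two-form
\[
\Omega=\sum_kd\mu_k\wedge d\lambda_k-\sum_adH_a\wedge dt_a.
\]

\begin{lemma}\label{Lrec}
Let $V$ be a tangent vector to $\cM$. If $V\cL=A(Z)$, where the $Z_j$ are rational with poles in $\Sigma$, then $\iota_V\Omega=0$.
\end{lemma}

\begin{proof}
Let $W$ be any tangent vector at the same point. The residue theorem gives $\sum_{p\in\Sigma}\langle Z,W\cL\rangle_p=0$. By (\ref{WL}) and Lemma \ref{LKW}, at each $p$,
\begin{equation}
\langle Z,W\cL\rangle_p=-\sum_\alpha\res_p(r_\alpha W\eta_\alpha),\qquad(\hbar r_\alpha'-V\eta_\alpha)_\alpha\in\ker D. \label{two}
\end{equation}

First let $p=s\in S$. Then $\hbar r_\alpha'=V\eta_\alpha$ by Lemma \ref{LD}(a). Drop the index $\alpha$ and write $\eta=(q+f)'+c/\xi$ with $f\in\fm$. By (\ref{eta}) and (A3), $c$ is constant on $\cM$. Hence
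\[
\hbar r=V_0(q+f)-(Vs)\eta+\text{const},\qquad W\eta=\bigl(W_0(q+f)\bigr)'-(Ws)\eta'.
\]
Derivatives have no residue. Neither has a product $ab'$ in which $a$ and $b$ both contain only negative powers of $z$, or both only positive powers. Integration by parts therefore gives
\[
\hbar\res_s(rW\eta)=\res_s\bigl(V_0q\,W_0\eta-W_0q\,V_0\eta+(Ws)\eta V_0\eta-(Vs)\eta W_0\eta\bigr)=-d\vartheta(V,W),
\]
where $\vartheta=\res_s(\eta\,dq-\frac12\eta^2ds)$ is a one-form on $\cM$, with $dq$ taken at fixed $z$. By (\ref{H}), the sum of these forms over $s$ and $\alpha$ is $\hbar\sum_aH_adt_a$. Thus
\[
\sum_{s\in S}\langle Z,W\cL\rangle_s=\sum_a(dH_a\wedge dt_a)(V,W).
\]

Now let $p=\lambda_k$, and apply Lemma \ref{LD}(b) to (\ref{two}). For $\alpha<N$ both $r_\alpha$ and $W\eta_\alpha$ lie in $\cO$, so they do not contribute. For $\alpha=N$, the series $\hbar r_N$ is a primitive of $V\eta_N$ modulo $z^2\cO$, while $W\eta_N\in z^{-2}\cO$. The calculation above therefore applies, with $q=0$ and
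\[
\vartheta=-\tfrac12\res_{\lambda_k}(\eta_N^2)\,d\lambda_k=-\hbar\mu_k\,d\lambda_k.
\]
It gives $\langle Z,W\cL\rangle_{\lambda_k}=-(d\mu_k\wedge d\lambda_k)(V,W)$. Adding all contributions yields $\Omega(V,W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a$, and let $\partial=\partial/\partial t_a$ at fixed $(\lambda,\mu)$.

\emph{Step 1: local solutions of $A(Z)=\partial\cL$.} At $s\in S$ the series $\partial\eta_\alpha$ has no residue, so $\partial\eta_\alpha=\hbar f_\alpha'$ for some $f_\alpha\in\tilde K_s$. By Lemma \ref{LD}(a), the functional $Q\mapsto\sum_\alpha\res_s(f_\alpha\,D^{-1}(Q)_\alpha)$ is continuous. It therefore equals $\langle Z_s,Q\rangle_s$ for some $Z_s$ over $\tilde K_s$. Lemma \ref{LKW} gives $r_\alpha(Z_s)=f_\alpha$, and then $A(Z_s)=\partial\cL$ by (\ref{WL}). This equation is preserved by averaging, so we may take $Z_s$ over $K_s$.

\emph{Step 2: a rational $Z$.} We claim that there is a rational $Z$ with poles in $\Sigma$ such that
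\begin{equation}
\langle Z-Z_s,\Lambda_s\rangle_s=0\quad(s\in S),\qquad\langle Z,\Lambda_{\lambda_k}\rangle_{\lambda_k}=0\quad(k=1,\dots,n). \label{Z}
\end{equation}
Let $R_\Sigma$ be the ring of rational functions with poles in $\Sigma$. It suffices to show that
\[
R_\Sigma^N+\bigoplus_p\Lambda_p^\perp=\bigoplus_pK_p^N.
\]
For large $l$, each $\Lambda_p$ lies between $z^l\C[[z]]^N$ and $z^{-l}\C[[z]]^N$. So $\Lambda_p^\perp$ is open and $\Lambda_p^{\perp\perp}=\Lambda_p$. A linear functional vanishing on the left side is thus the pairing with some $(Q_p)\in\bigoplus_p\Lambda_p$ orthogonal to $R_\Sigma^N$. By Serre duality on $\mathbb{P}^1$, the ring $R_\Sigma$ is its own orthogonal complement in $\bigoplus_pK_p$. Hence the $Q_p$ are the expansions of one rational operator, which is zero by (U). This proves the claim.

The conditions (\ref{Z}) bound the pole orders of $Z$, so they form a finite linear system. Its coefficients and right side are holomorphic on $\cM$, and we have just shown that its matrix is surjective. Hence $Z$ can be chosen holomorphic near any point of $\cM$.

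\emph{Step 3: the vector field.} At $s\in S$, averaging shows that $Z-Z_s$ is orthogonal to all of $\tilde\Lambda_s=D(\fn^N)$. By Lemma \ref{LKW}, each $r_\alpha(Z-Z_s)$ then has non-negative valuation, so its derivative lies in $\fn$. Therefore
\begin{equation}
A(Z)-\partial\cL\in\Lambda_s. \label{ats}
\end{equation}
At $\lambda_k$, the operator $Z$ is orthogonal to $D(I)$. So $r_\alpha(Z)\in\cO$ for $\alpha<N$ and $r_N(Z)\in z^{-1}\cO$, whence $r_N'\in\C z^{-2}+\cO$. Modulo $z\cO$ we have
\[
\frac{\partial\eta_N}{\partial\lambda_k}\equiv\frac{\hbar}{z^2}+\text{const},\qquad\frac{\partial\eta_N}{\partial\mu_k}\equiv1,
\]
and the derivatives of $\eta_N$ in all other coordinates of $\cM$ vanish. Hence there is a unique vector
\[
V=\partial+\sum_k\Bigl(\dot\lambda_k\frac{\partial}{\partial\lambda_k}+\dot\mu_k\frac{\partial}{\partial\mu_k}\Bigr)
\]
with $(\hbar r_\alpha'-V\eta_\alpha)_\alpha\in I$ at every $\lambda_k$.

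By (\ref{WL}) and Lemmas \ref{LD}(b) and \ref{LKW}, $V\cL-A(Z)\in\Lambda_{\lambda_k}$. Since $\cA_s$ does not depend on $(\lambda,\mu)$, we also have $V\cL-\partial\cL\in\Lambda_s$. By (\ref{ats}), $V\cL-A(Z)\in\Lambda_s$. Now (U) gives $V\cL=A(Z)$.

\emph{Step 4: Hamilton's equations and the Frobenius condition.} By Lemma \ref{Lrec},
\[
0=\iota_V\Omega=\sum_k(\dot\mu_k\,d\lambda_k-\dot\lambda_k\,d\mu_k)+dH_a-\sum_b(VH_b)\,dt_b.
\]
The coefficients of $d\mu_k$ and $d\lambda_k$ give $V=d/dt_a$. So (\ref{sLax}) holds with
\[
B_a=(Z\cL)_+,\qquad C_a=(\cL Z)_+.
\]
The coefficient of $dt_b$ gives $\partial H_a/\partial t_b=\partial H_b/\partial t_a+\{H_b,H_a\}$, which is (\ref{Frob}).

\emph{Step 5: the matrix form.} By construction, $L$ and $U_a$ are rational with poles in $\Sigma$. At $\lambda_k$, use (\ref{facapp}) to choose a basis $\psi_1,\dots,\psi_N\in\cO$ of solutions of $\cL\psi=0$, holomorphic in the parameters. Let $\Phi$ be the matrix with columns $\Gamma\psi_i$.

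The residue of $\cL\psi_i=0$ shows that $G_k(y)\psi_i$ vanishes at $\lambda_k$. So does $\Pi\psi_i$, and hence $\Phi$ is regular. Its determinant is a non-zero constant times the Wronskian divided by $u$. Thus $\Phi\in GL_N(\cO)$.

By (\ref{sLax}), $V\psi_i-B_a\psi_i$ is again a solution. Therefore
\[
\hbar\Phi'=L\Phi,\qquad V\Phi=U_a\Phi+\Phi c,
\]
with a matrix $c$ independent of $x$. These equations show that $L$ and $U_a$ are regular at $\lambda_k$. Cross-differentiating them gives (\ref{mLax}). This completes the proof of (ii).

\emph{Step 6: the converse.} In (iii) we may reduce $B$ modulo left multiples of $\cL$, so that its order is less than $N$. Let $Z$ be $B\cL^{-1}$, written with coefficients on the right and truncated after $y^{-N}$. Then $B=(Z\cL)_+$. The operator $V\cL-A(Z)=(C-(\cL Z)_+)\cL$ has order less than $N$, so it vanishes. By Lemma \ref{Lrec}, $\iota_V\Omega=0$.

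Subtracting a combination of the $d/dt_a$, we may assume that $V$ has no $t$-components. Since $\Omega$ is non-degenerate at fixed $t$, it follows that $V=0$.
\end{proof}

\end{document}
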